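\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{assumption}{Assumption}

\newcommand{\cat}[1]{\mathscr{#1}}
\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fC}{\mathfrak{C}}
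\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frs}{Frs}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of wall-crossing for equivariant 3CY categories}
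\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the two main theorems of Kuhn--Liu--Thimm
  on equivariant 3-Calabi--Yau categories: the existence of
  operational semistable invariants, and their dominant wall-crossing
  formula. The geometry is reduced to one master space lemma. The
  analysis of Joyce's universal coefficients is replaced by a
  commutator identity, which shows that passing to full flags is a
  ring homomorphism. We also show by example that the ``weak
  dominance'' hypothesis of the original statement is insufficient. We
  prove the formula under the condition which the original proof
  uses, and which follows from Joyce's dominance condition.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{General motivation}

\subsubsection{}

A wall-crossing formula compares the virtual counts of semistable
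objects for two stability conditions $\tau$ and $\mathring\tau$. Joyce
\cite{Joy21} found a universal formula of this kind, valued in a Lie
algebra built from the homology of the moduli stack. Kuhn, Liu and
Thimm \cite{KLT25} carried it over to equivariant K-theory and to
equivariant 3-Calabi--Yau (3CY) categories, with applications to
Donaldson--Thomas and Vafa--Witten theory. This paper gives a much
shorter proof of their result.

\subsubsection{}

Following Mochizuki \cite{Moc09}, the proofs in \cite{Joy21,KLT25} add
a full flag to each object. An object then breaks into at most two
pieces at each wall, and a master space \cite{Tha96} computes the
jump. Most of the labor goes into adding up these jumps. In
\cite[\S 4]{KLT25} this requires a two-parameter family of stability
conditions and a second system of ``artificial'' invariants, defined
by the expected formula. A series of vanishing results for the
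universal coefficients then shows that the two systems change in the
same way. The recent proof for CY4 categories \cite{BKLT26} also
follows Joyce's strategy.

Karpov and Moreira \cite{KM25} found a different route, through a
K-Hall algebra and Halpern-Leistner's non-abelian localization
theorem. It applies to quasi-smooth stacks with proper good moduli
spaces, and so does not cover the 3CY setting.

\subsubsection{}

We keep the flags, and add up the jumps by a computation in a
nilpotent group. Let $g$ be the exponential of the sum of the
$\tau$-invariants. Factor it as $g = g_+g_0g_-$ according to the sign
of a linear function $\lambda$ which encodes $\mathring\tau$. The
wall-crossing formula says that $\log g_0$ computes the
$\mathring\tau$-invariants.

Let $\partial_a$ be the class of a framing line placed in step $a$ of
the flag, and put $D = (1+\partial_1)\cdots(1+\partial_N)$. The
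definition of the invariants implies that
\[ D^{-1}gDg^{-1} = \text{ordered product of the invariants of all flags, partial or full}. \]
It follows that conjugating by $D$ and keeping only full flags is a
ring homomorphism. It sends $g$ to the ordered product of the full
flag invariants. This product is unchanged at each wall, and after the
last wall it is visibly factored according to the sign of $\lambda$.
Such factorizations are unique, and this identifies $g_0$.

The second stability parameter, the artificial invariants, and the
composition and vanishing properties of the universal coefficients are
not needed. The three geometric inputs of \cite{KLT25} (projective
bundles, change of framing, and simple walls) become three cases of
Lemma~\ref{lem:master}.

\subsubsection{}

Several ingredients are due to others. The auxiliary spaces and their
weights come from \cite{Moc09,Joy21,KLT25}, and the geometric
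identities which we reprove for them appear in \cite{KLT25}. The pole
cancellation argument is that of \cite{Arb21,Liu23}, and
\S\ref{sec:sst} is a compressed form of \cite[\S 3]{KLT25} and
\cite[\S 9]{Joy21}. Expressing wall-crossing by ordered products and
triangular factorizations in a nilpotent group is the viewpoint of
Kontsevich and Soibelman \cite{KS08,KS13}.
Lemma~\ref{lem:coefficients} rests on the solution of the
Harder--Narasimhan recursion, as in \cite{Rei03,Joy08}. To our
knowledge, the new points are the commutator identity and its use in
\S\ref{sec:together}, and the correction in
Example~\ref{ex:counter}.

\subsection{The geometric setting}

\subsubsection{}

Let $\cat A$ be a Noetherian $\bC$-linear abelian category. Its moduli
stack $\fM = \bigsqcup_{\alpha \in K(\cat A)} \fM_\alpha$ is assumed
to be Artin and locally of finite type. As usual for such stacks, a
$\bC^\times$-action on a family of objects is the same as a grading of
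it. Write $\Pi^\pl\colon \fM_\alpha \to \fM_\alpha^\pl$ for the
rigidification by scalar automorphisms.

Fix a torus $\sT$, a weight $\kappa$ which is not a square, and a
double cover $\tilde\sT$ on which $\kappa^{1/2}$ exists. We assume
that $\cat A$ is a {\it $\sT$-equivariant 3CY category}
\cite[\S 1.2]{KLT25}. Thus $\sT$ acts on $\fM$, compatibly with direct
sums and scaling. There is an equivariant perfect complex $\scE(E,F)$
on $\fM \times \fM$, additive in each variable and of scaling weights
$(-1,1)$, with
\[ \scE(F,E) \cong \kappa^{-1}\scE(E,F)^\vee[-3]. \]
The complex $\scE(E,E)^\vee[-1]$ is an obstruction theory on $\fM$,
and $\fM_\alpha^\pl$ has a compatible $\kappa$-symmetric obstruction
theory with virtual tangent class $-\scE(E,E) + 1 - \kappa^{-1}$.

\subsubsection{}

A {\it weak stability condition} $\tau$ assigns to each non-zero
effective class a slope in a totally ordered set, so that
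$\tau(\beta+\gamma)$ lies weakly between $\tau(\beta)$ and
$\tau(\gamma)$. A non-zero object $E$ is {\it semistable} if
$\tau(F) \le \tau(E/F)$ for all $0 \ne F \subsetneq E$, and {\it
stable} if these inequalities are strict. The corresponding loci are
$\fM_\alpha^\st(\tau) \subset \fM_\alpha^\sst(\tau) \subset \fM_\alpha^\pl$.
Let $R_\alpha$ consist of $\alpha$ and the classes of the non-zero
direct summands of $\tau$-semistable objects of class $\alpha$. Let
$\mathring R_\alpha$ be the same set for $\mathring\tau$.

\subsubsection{}
\label{sec:pairs}

A {\it framing functor} $\Fr$ is an exact $\bC$-linear functor to
vector spaces. It is defined on a full exact $\sT$-invariant
subcategory of $\cat A$ which is closed under isomorphisms and direct
summands. This subcategory must define an open substack of $\fM$, on
which $\Fr$ is an equivariant vector bundle. Further, $\Fr$ must be
injective on endomorphisms, and $\fr(E) = \dim\Fr(E)$ must depend only
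on the class of $E$. We fix a set $\Frs$ of framing functors, and say
that $\Fr$ {\it covers} $\alpha$ if it is defined on all semistable
objects of class $\alpha$.

In that case the {\it pair space} $P_\alpha^{\Fr}(\tau)$ parameterizes
semistable objects $E$ of class $\alpha$ with a line
$V \subset \Fr(E)$ which {\it generates} $E$. This means that
$V \not\subset \Fr(F)$ whenever $F \subsetneq E$ and $F \oplus E/F$ is
semistable. By Lemma~\ref{lem:abelian}, it is the pair space of
\cite[\S 3.1]{KLT25}.

\subsection{Summary of main results}

\subsubsection{}

\begin{assumption}[{\cite[Assumption 1.3.2]{KLT25}}] \label{assump:sst}
  Let $\tau$ be a weak stability condition.
  \begin{enumerate}[label=(\alph*)]
  \item Every non-zero object has a $\tau$-Harder--Narasimhan (HN)
    filtration.
  \item The stable and semistable loci are open and of finite type.
  \item Any finite set of classes is covered by some $\Fr \in \Frs$.
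  \item There is an integer-valued function $r$ of the class such that
    $r(E) > 0$ for semistable $E$. If moreover $0 \ne F \subsetneq E$
    and $\tau(F) = \tau(E/F)$, then $r(F)$ and $r(E/F)$ are positive
    with sum $r(E)$.
  \item \label{it:semiweak} Let
    $0 \ne B' \subsetneq B \subsetneq A$, with $A$ and $B$ semistable
    and $\tau(B) = \tau(A/B)$, and put $B'' = B/B'$. Then neither of
    the following holds:
    \[ \tau(B') = \tau([A]-[B']) < \tau(B''), \qquad \tau(B') < \tau([A]-[B'']) = \tau(B''). \]
  \item The pair spaces, the master spaces of \S\ref{sec:two-master},
    and those $\fM_\alpha^\sst(\tau)$ which contain only stable
    objects are admissible.
  \end{enumerate}
\end{assumption}

{\it Admissible} abbreviates the properness conditions of
\cite{KLT25}; see \S\ref{sec:admissible}. An admissible space $X$ has
an invariant $\sZ(X) = \chi(X, \hat\cO^\vir_X \otimes -)$. We write
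$\fL(-)$ for the operational K-homology group
$K_\circ^{\tilde\sT}(-)^\pl_{\loc,\bQ}$, whose Lie bracket is recalled
in \S\ref{sec:bracket}.

\subsubsection{}

\begin{theorem}[Semistable invariants, {\cite[Theorem 1.3.3]{KLT25}}] \label{thm:sst}
  Under Assumption~\ref{assump:sst}, there are unique classes
  $\sz_\alpha(\tau) \in \fL(\fM_\alpha)$ with the following
  properties.
  \begin{enumerate}[label=(\roman*)]
  \item $\sz_\alpha(\tau)$ is supported on the semistable locus.
  \item If $\fM_\alpha^\st(\tau) = \fM_\alpha^\sst(\tau)$, then
    $\Pi^\pl_*\sz_\alpha(\tau) = \sZ(\fM_\alpha^\sst(\tau))$.
  \item Two weak stability conditions which satisfy the assumption and
    have the same semistable objects have the same invariants.
  \item If $\Fr \in \Frs$ covers $\alpha$, then, in the Lie algebra of
    the stack of pairs,
    \begin{equation} \label{eq:pairs}
      \sZ(P_\alpha^{\Fr}(\tau)) = \sum \frac{1}{n!} \big[\sz_{\alpha_n}(\tau), \big[\cdots [\sz_{\alpha_1}(\tau), \partial]\cdots\big]\big].
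    \end{equation}
    The sum is over $\alpha = \alpha_1 + \cdots + \alpha_n$ with
    $\tau(\alpha_i) = \tau(\alpha)$ and
    $\fM_{\alpha_i}^\sst(\tau) \ne \emptyset$, and $\partial$ is the
    class of the pair with $E = 0$ and $V = \bC$.
  \end{enumerate}
\end{theorem}

\subsubsection{}

\begin{definition}[Universal coefficients] \label{def:U}
  Let $\tau, \tau'$ be weak stability conditions, and write
  $\mathbf 1(\cdot) \in \{0,1\}$ for the truth value of a statement.
  Put
  \[ S(\beta_1,\ldots,\beta_m;\tau,\tau') = \prod_{i=1}^{m-1} \Big( \mathbf 1\big(\tau(\beta_i) > \tau(\beta_{i+1})\big) - \mathbf 1\big(\tau'(\textstyle\sum_{j \le i}\beta_j) > \tau'(\sum_{j>i}\beta_j)\big) \Big). \]
  For non-commuting variables $\epsilon_\beta$, define in turn
  \begin{gather*}
    \delta_\beta = \sum_{\tau(\alpha_i) = \tau(\beta)} \frac{\epsilon_{\alpha_1}\cdots\epsilon_{\alpha_n}}{n!}, \qquad
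    \delta'_\gamma = \sum S(\beta_1,\ldots,\beta_m;\tau,\tau')\, \delta_{\beta_1}\cdots\delta_{\beta_m}, \\
    \epsilon'_\alpha = \sum_{\tau'(\gamma_j) = \tau'(\alpha)} \frac{(-1)^{l-1}}{l}\, \delta'_{\gamma_1}\cdots\delta'_{\gamma_l}.
  \end{gather*}
  Each sum is over ordered decompositions of the class on its left.
  Joyce's coefficient $U(\alpha_1,\ldots,\alpha_n;\tau,\tau')$ is the
  coefficient of $\epsilon_{\alpha_1}\cdots\epsilon_{\alpha_n}$ in
  $\epsilon'_\alpha$. By \cite[Theorem 5.4]{Joy08}, $\epsilon'_\alpha$
  is also a linear combination of the brackets
  $[\cdots[\epsilon_{\alpha_1},\epsilon_{\alpha_2}],\ldots,\epsilon_{\alpha_n}]$.
  The coefficients of this combination are denoted
  $\tilde U(\alpha_1,\ldots,\alpha_n;\tau,\tau')$.
\end{definition}

\subsubsection{}

\begin{assumption}[cf. {\cite[Assumption 1.3.8]{KLT25}}] \label{assump:wc}
  Let $\tau, \mathring\tau$ be weak stability conditions and let
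  $\alpha$ be a non-zero effective class.
  \begin{enumerate}[label=(\alph*)]
  \item $\tau$ satisfies Assumption~\ref{assump:sst}.
  \item \label{it:lambda} There is a homomorphism
    $\lambda\colon K(\cat A) \to \bR$ with $\lambda(\alpha) = 0$ such
    that, for $\beta \in R_\alpha \setminus \{\alpha\}$, the number
    $\lambda(\beta)$ is positive, zero or negative according as
    $\mathring\tau(\beta)$ is greater than, equal to or less than
    $\mathring\tau(\alpha-\beta)$.
  \item The flag spaces of \S\ref{sec:flags} which contain only stable
    objects, and the master spaces of \S\ref{sec:wall-master}, are
    admissible.
  \end{enumerate}
\end{assumption}

\subsubsection{}

\begin{definition} \label{def:refines}
  We say that $\mathring\tau$ {\it refines $\tau$ at $\alpha$} if the
  following are equivalent for objects $E$ of class $\alpha$:
  \begin{enumerate}[label=(\arabic*)]
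  \item $E$ is $\mathring\tau$-semistable;
  \item $E$ is $\tau$-semistable, and
    $\mathring\tau(F) \le \mathring\tau(E/F)$ for all
    $0 \ne F \subsetneq E$ with $\tau(F) = \tau(E/F)$.
  \end{enumerate}
\end{definition}

When $\mathring\tau$-HN filtrations exist, this holds whenever $\tau$
dominates $\mathring\tau$ at $\alpha$ in Joyce's sense
(Lemma~\ref{lem:dominance}).

\subsubsection{}

\begin{theorem}[Dominant wall-crossing formula, cf. {\cite[Theorem 1.3.9]{KLT25}}] \label{thm:wcf}
  Suppose that Assumption~\ref{assump:wc} holds and that
  $\mathring\tau$ refines $\tau$ at $\alpha$. Then, in
  $\fL(\fM_\alpha)$,
  \begin{equation} \label{eq:wcf}
    \sz_\alpha(\mathring\tau) = \sum \tilde U(\alpha_1,\ldots,\alpha_n;\tau,\mathring\tau) \big[\cdots[\sz_{\alpha_1}(\tau),\sz_{\alpha_2}(\tau)],\ldots,\sz_{\alpha_n}(\tau)\big],
  \end{equation}
  summed over the same decompositions as in \eqref{eq:pairs}.
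\end{theorem}

The left hand side is determined by the equations \eqref{eq:pairs} for
$\mathring\tau$ and the classes in $\mathring R_\alpha$. Our proof
shows that these equations have a solution, so
Assumption~\ref{assump:sst} need not be checked for $\mathring\tau$.

\subsubsection{}

In \cite{KLT25} the formula is stated under {\it weak dominance}:
$\mathring R_\alpha \subset R_\alpha$, and
$\fM_\beta^\sst(\mathring\tau) \subset \fM_\beta^\sst(\tau)$ for all
$\beta \in \mathring R_\alpha$. In that generality it is false.

\begin{example} \label{ex:counter}
  Let $\cat A$ be the category of representations of the quiver
  $1 \to 2$. Let $\sT = \bC^\times$, with coordinate $\kappa$, act
  trivially, and set
  \[ \scE(E,F) = R\Hom(E,F) \oplus \kappa^{-1}R\Hom(F,E)^\vee[-3]. \]
  The obstruction theory is the projection to the cotangent complex of
  the smooth stack $\fM$. Let $\Fr$ be the underlying vector space and
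  $r$ its dimension. Take the slope functions
  $\tau(d_1,d_2) = d_1/(d_1+d_2)$ and $\mathring\tau = -\tau$, with
  $\lambda(\beta) = r(\beta)(\mathring\tau(\beta) - \mathring\tau(\alpha))$.
  All the auxiliary spaces are closed in moduli spaces of
  representations of acyclic quivers, and so are projective
  \cite{Kin94}. Hence the assumptions of \cite{KLT25} hold.

  For $\alpha = (1,1)$, the space $\fM_\alpha^\sst(\tau)$ is a point,
  $\fM_\alpha^\sst(\mathring\tau)$ is empty, and
  $R_\alpha = \mathring R_\alpha = \{\alpha\}$. So weak dominance
  holds, and \eqref{eq:wcf} reads
  $\sz_\alpha(\mathring\tau) = \sz_\alpha(\tau)$. Evaluated on $\cO$,
  this says $0 = 1$.
\end{example}

Weak dominance gives the implication (1)$\Rightarrow$(2) of
Definition~\ref{def:refines}. The converse is asserted, and then used,
in the original proof: it is the case
$(\beta, \boldsymbol e) = (\alpha, \boldsymbol 0)$ of the last
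sentence of \cite[Lemma 4.1.12(ii)]{KLT25}. So Theorem~\ref{thm:wcf}
covers every case in which that proof is valid. In addition,
Theorem~\ref{thm:middle} and Lemma~\ref{lem:coefficients} describe the
right hand side of \eqref{eq:wcf} with no dominance hypothesis.

\subsection{Notation and conventions}

\subsubsection{}

We work over $\bC$, and use the signed quantum integers
\[ [n]_\kappa = (-1)^{n-1}\frac{\kappa^{n/2} - \kappa^{-n/2}}{\kappa^{1/2} - \kappa^{-1/2}}. \]
We take from \cite{Liu22,KLT23} the construction and basic properties
of the Lie bracket and of the virtual cycles, listed in
\S\ref{sec:bracket} and \S\ref{sec:virtual}. They are the same
foundations on which \cite{KLT25} is built. Everything else is proved
below. We do not discuss the variants in \cite[\S 5]{KLT25}.

\section{Background and setup}

\subsection{Operational K-homology and its Lie bracket}
\label{sec:bracket}

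\subsubsection{}

For a $\sT$-stack $\fX$, the group
$K_\circ^{\tilde\sT}(\fX)_{\loc,\bQ}$ consists of the operators
$\cF \mapsto \chi(Z, \cG \otimes f^*\cF)$ on equivariant perfect
complexes. Here $Z$ is a proper algebraic space with trivial action
and the resolution property, $f\colon Z \to \fX$ is equivariant, and
$\cG$ is a localized K-theory class on $Z$. These operators are
considered in families over an arbitrary base. Our arguments do not
involve the base, and we omit it.

If $\fX$ has scalar automorphisms, let $z^{\deg}$ multiply a complex
of scaling weight $k$ by $z^k$. Then $\fL(\fX)$ is the quotient by the
Taylor coefficients at $z = 1$ of all $\phi - \phi \circ z^{\deg}$. It
is covariant for maps which respect scaling. If $\fX \to \fX^\pl$ has
a section, then $\Pi^\pl_*$ identifies $\fL(\fX)$ with
$K_\circ^{\tilde\sT}(\fX^\pl)_{\loc,\bQ}$ \cite[Lemma 3.3.17]{Liu22}.

\subsubsection{}

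Let $\hat\se$ be the multiplicative class with
$\hat\se(L) = L^{1/2} - L^{-1/2}$ on line bundles. For a rational
function $f(z)$, let $\Res f$ be the constant term of its expansion at
$\infty$ minus the constant term of its expansion at $0$. So $\Res$
kills Laurent polynomials, and $\Res f = f(\infty) - f(0)$ if both
values are finite. For a class $W$ of rank $n$,
\begin{equation} \label{eq:rigidity}
  \Res\, \hat\se\big(\kappa^{-1}z^{-1}W^\vee - zW\big) = (-\kappa^{1/2})^n - (-\kappa^{-1/2})^n = (\kappa^{-1/2} - \kappa^{1/2})\,[n]_\kappa,
\end{equation}
since each Chern root contributes $-\kappa^{1/2}$ at $\infty$ and
$-\kappa^{-1/2}$ at $0$.

\subsubsection{}

Suppose that $\fX$, like $\fM$, has a direct sum map $\Phi$ and a
bilinear K-theory class $\scE$ of weights $(-1,1)$ with
$\scE(y,x) = -\kappa^{-1}\scE(x,y)^\vee$. By
\cite[Theorems 3.2.13 and 3.3.5]{Liu22}, in the symmetrized
normalization of \cite[\S 2.3]{KLT25}, $\fL(\fX)$ is a graded Lie
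algebra with bracket
\begin{equation} \label{eq:bracket}
  [\phi,\psi](\cF) = \frac{\Res\, (\phi \boxtimes \psi)\Big(\hat\se\big(z^{-1}\scE(x,y) + z\scE(y,x)\big) \otimes z^{\deg_x}\Phi^*\cF\Big)}{\kappa^{-1/2} - \kappa^{1/2}}.
\end{equation}
Here $x$ and $y$ denote the first and second factors. Maps which
preserve direct sums, scaling and $\scE$ induce Lie algebra
homomorphisms.

\subsection{Symmetrized virtual cycles}
\label{sec:virtual}

\subsubsection{}

Let $\sS = \bC^\times$ have coordinate $z$ and act trivially on $\fM$.
Let $X$ be an algebraic space with an action of $\sT \times \sS$, and
let $f$ be a smooth equivariant map from $X$ to $\fM_\beta^\pl$, or to
a product of two such stacks. Symmetrized pullback
\cite[Theorem 2.3.4]{KLT23} gives $X$ a symmetrized virtual structure
sheaf $\hat\cO_X^\vir$, compatible with products. Its virtual tangent
class is $T_X^\vir = f^*T^\vir + T_f - \kappa^{-1}T_f^\vee$. We use
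the following three properties.
\begin{enumerate}[label=(V\arabic*)]
\item \label{V:loc} (Localization, \cite[Theorem 2.4.3]{KLT23}.) For a
  subtorus $\sH$, the class $\hat\cO_X^\vir$ is the pushforward of
  $\hat\cO^\vir_{X^\sH}/\hat\se(N^\vir)$, where $N^\vir$ is the moving
  part of $T_X^\vir$. This holds after inverting $1-w$ for the weights
  $w$ which are non-trivial on $\sH$.
\item \label{V:comp} (Comparison, \cite[Proposition 2.5.2]{KLT23}.)
  Suppose that a component $Z$ of $X^\sS$ has its own smooth map as
  above, and that the resulting class $T_Z^\vir$ is the $\sS$-fixed
  part of $T_X^\vir|_Z$. Then the two virtual structure sheaves on $Z$
  agree.
\item \label{V:smooth} (Functoriality, \cite[Lemma 2.3.12]{KLT23}.) If
  $f$ factors through a smooth map $\pi\colon X \to Y$ of such spaces,
  of relative dimension $d$, then the obstruction theory of $X$ is the
  symmetrized pullback of that of $Y$. It has the extra obstruction
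  bundle $\kappa^{-1}\Omega_\pi$, so that
  $\hat\cO_X^\vir = \pi^*\hat\cO_Y^\vir \otimes \kappa^{-d/2}\sum_p (-\kappa)^p\,\Omega_\pi^{d-p}$.
\end{enumerate}
The square root of $\det T^\vir_X$ in $\hat\cO_X^\vir$ is only needed
on fixed loci of tori on which $\kappa$ is not a square. There the
involution $w \mapsto \kappa^{-1}w^{-1}$ on weights is free. Choosing
one weight from each orbit gives $T_X^\vir = H - \kappa^{-1}H^\vee$,
and the square root $\kappa^{\rank H/2}\det H$ does not depend on the
choice.

\subsubsection{}
\label{sec:admissible}

A $\sT$-invariant locus $X$ in one of our rigidified stacks is {\it
admissible} if it is open, is an algebraic space, and has proper
$\sT$-fixed locus. Then $\sZ(X) = \chi(X, \hat\cO_X^\vir \otimes -)$
is defined by localization. A master space $\bM$
(Definition~\ref{def:master}) is {\it admissible} if it is open, is an
algebraic space, and $\bM^{\ker w}$ is proper for every weight
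$w = t^\mu z$ of $\sT \times \sS$.

In both cases we also require the resolution property. It enters only
as a hypothesis of the results just quoted. As in
\cite[\S 2.5.10--2.5.11]{KLT25}, we understand it in the equivariant
form which those results need. It holds for quasi-projective schemes
with a linearized action, and it passes to projective bundles.

\subsection{Semistable objects of fixed slope}

\subsubsection{}
\label{sec:C}

From now on $\tau$ satisfies Assumption~\ref{assump:sst}. Fix $\alpha$
with $\fM_\alpha^\sst(\tau) \ne \emptyset$, and put
$\theta = \tau(\alpha)$. Let $\cat C$ consist of $0$ and the
semistable objects of slope $\theta$, and let $\fC \subset \fM$ be its
moduli stack.

An object lies in $\cat C$ if and only if its non-zero sub-objects
have slope $\le \theta$ and its non-zero quotients have slope
$\ge \theta$. Each of these two conditions is preserved by extensions.
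In particular, a direct sum of non-zero objects is semistable if and
only if the summands are semistable of equal slope. This much holds
for any weak stability condition.

\subsubsection{}

\begin{lemma} \label{lem:abelian}
  For $E \in \cat C$ and $0 \ne F \subsetneq E$, the following are
  equivalent:
  \[ \text{(1) } \tau(F) = \tau(E/F); \qquad \text{(2) } F \in \cat C; \qquad \text{(3) } E/F \in \cat C. \]
  Hence $\cat C$ is an abelian subcategory on which $r$ is additive.
  The set $R_\alpha$ is finite.
\end{lemma}

\begin{proof}
  Apply Assumption~\ref{assump:sst}\ref{it:semiweak} with $B' = F$ and
  $B = E$. The choice $A = E \oplus F$ gives (2)$\Rightarrow$(1), and
  the choice $A = E \oplus E/F$ gives (3)$\Rightarrow$(1).

  Assume (2), and let $G/F$ be the first HN factor of $E/F$. Its slope
  is $\ge \theta$, so $G \in \cat C$ by \S\ref{sec:C}. Then
  (2)$\Rightarrow$(1) for $F \subset G$ gives $\tau(G/F) = \theta$. So
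  all HN factors of $E/F$ have slope $\le \theta$, and (3) follows.
  The dual argument, with the last HN factor of $F$, gives
  (3)$\Rightarrow$(2).

  Assume (1), and let $E/G$ be the last HN factor of $E/F$. Its slope
  is at most $\tau(E/F) = \theta$, and it is a quotient of $E$. So
  $E/G \in \cat C$, and hence $G \in \cat C$. If $G \ne F$ then
  $\tau(G/F) > \theta$, which contradicts
  Assumption~\ref{assump:sst}\ref{it:semiweak} for
  $F \subset G \subset E$. This proves (3).

  The image of a morphism in $\cat C$ lies in $\cat C$ by
  \S\ref{sec:C}, and therefore so do its kernel and cokernel.

  Finally, let $\Fr$ cover $\alpha$. The frame bundle of $\Fr$ over
  $\fC_\alpha$ is an algebraic space of finite type. Every splitting
  $E_1 \oplus E_2$ gives a point of it which is fixed by one of the
  finitely many cocharacters $\mathrm{diag}(z,\ldots,z,1,\ldots,1)$ of
  $\GL(\fr(\alpha))$. The class of $E_1$ is locally constant on these
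  fixed loci, so it takes finitely many values.
\end{proof}

\subsection{Auxiliary framed stacks}

\subsubsection{}
\label{sec:framed}

Fix framing functors $\Fr, \Fr_1, \Fr_2$ which cover $\alpha$, and
hence cover all of $R_\alpha$. We use two kinds of {\it framed
objects} $x$ over an object $E \in \cat C$ in their domains.
\begin{itemize}
\item A {\it chain} is a filtered vector space
  $0 = V_0 \subset V_1 \subset \cdots \subset V_N$ with a map
  $\rho\colon V_N \to V_{N+1} \coloneqq \Fr(E)$. Put
  $L_i = V_i/V_{i-1}$ for $1 \le i \le N$, and
  \[ \textstyle \bF(x,x') = \sum_{i=1}^N \Hom(V_i, V'_{i+1} - V'_i). \]
  A {\it pair} is a chain with $N = 1$.
\item A {\it double pair} consists of two maps
  $\rho_i\colon L_i \to \Fr_i(E)$, for $i = 1,2$. Put
  \[ \textstyle \bF(x,x') = \sum_{i=1}^2 \Hom(L_i, \Fr_i(E') - L_i'). \]
\end{itemize}
The class of $x$ consists of the class $\beta$ of $E$ and the numbers
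$\dim L_i$. If $\dim L_i$ is $1$ for $i \in I$ and $0$ otherwise, we
write the class as $(\beta,I)$, and call $I$ the set of {\it labels}.

\subsubsection{}

The stack of framed objects is smooth over $\fM$, with relative
tangent class $\bF(x,x)$. Its Lie bracket is \eqref{eq:bracket} for
the bilinear class
\[ \tilde\scE(x,x') = \scE(E,E') - \bF(x,x') + \kappa^{-1}\bF(x',x)^\vee, \]
and an admissible locus $X$ in its rigidification has
\begin{equation} \label{eq:Tvir}
  T_X^\vir = -\tilde\scE(x,x) + 1 - \kappa^{-1}.
\end{equation}
If $X$ has a label $a$, then the line $L_a$ gives a section of the
rigidification. So we may regard $\sZ(X)$ as an element of the Lie
algebra. In class $(0,\{a\})$ the rigidified stack is a point with
$T^\vir = 0$, and we call its invariant $\partial_a$.

Giving an object the zero framing preserves the bilinear classes, and
we leave this map implicit. So does the map $\iota_a$ which turns a
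pair $(E,V,\rho)$ into the framed object with $L_a = V$ and all other
$L_i = 0$. Both induce Lie algebra homomorphisms, and
$\iota_a\partial = \partial_a$. The components with
$\beta \notin R_\alpha \cup \{0\}$ form an ideal, and {\it we always
compute modulo this ideal}.

\subsection{The master space lemma}

\subsubsection{}

\begin{definition} \label{def:master}
  Fix a class with two distinct labels $a$ and $b$. Let
  $X_a, X_b \subset \fX$ be $\sT$-invariant loci in the rigidified
  stack of that class. Their {\it master space} is
  \[ \bM = \big\{ (x,\ell) \in \bP_{\fX}(L_a \oplus zL_b) \;:\; x \in X_a \text{ if } \ell = L_a, \quad x \in X_b \text{ if } \ell = L_b \big\}. \]
  Here $\ell$ is a line in $L_a \oplus L_b$, and the factor $z$
  specifies the action of $\sS$.
\end{definition}

\subsubsection{}

\begin{lemma} \label{lem:master}
  Let $\bM$ be admissible. Consider the pairs $(y_a,y_b)$ of framed
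  objects such that $y_a$ has the label $a$, $y_b$ has the label $b$,
  and $y_a \oplus y_b \in \fX$. Suppose that they form a finite
  disjoint union of products $Y_a^k \times Y_b^k$ of admissible loci.
  Then
  \[ \sZ(X_b) - \sZ(X_a) = \sum_k \big[\sZ(Y_a^k), \sZ(Y_b^k)\big]. \]
\end{lemma}

\begin{proof}
  We first find $\bM^\sS$. It contains the divisor $\{\ell = L_a\}$,
  which is $X_a$ and has normal bundle $z\Hom(L_a,L_b)$. It also
  contains the divisor $\{\ell = L_b\}$, which is $X_b$ and has normal
  bundle $z^{-1}\Hom(L_b,L_a)$.

  Away from these divisors, $L_a \cong \ell \cong zL_b$. A family of
  such points is fixed exactly when, for each $z$, the object $x$ has
  an automorphism acting by $z$ on $L_a$ and by $1$ on $L_b$. This
  automorphism is unique because $\bM$ has trivial stabilizers. So we
  get an $\sS$-action on $x$, that is, a grading. Scaling a graded
  piece of weight other than $0$ or $1$ would stabilize $(x,\ell)$, so
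  there is no such piece. The rest of $\bM^\sS$ is therefore
  $\bigsqcup_k Y_a^k \times Y_b^k$, with universal family
  $x = zy_a \oplus y_b$.

  On this locus the relative tangent bundle of the $\bP^1$-bundle is
  trivial. By \eqref{eq:Tvir} and bilinearity,
  \[ T_\bM^\vir = -\tilde\scE(x,x) + 2(1-\kappa^{-1}) = T^\vir_{Y_a^k} + T^\vir_{Y_b^k} - z^{-1}\tilde\scE(y_a,y_b) - z\tilde\scE(y_b,y_a). \]
  So \ref{V:comp} applies to $Y_a^k \times Y_b^k$. It also applies to
  $X_a$ and $X_b$, where the fixed part of $T_\bM^\vir$ is
  \eqref{eq:Tvir}.

  Let $\cF$ be a perfect complex on the rigidified framed stack, and
  put $f(z) = \chi(\bM, \hat\cO_\bM^\vir \otimes \cF)$. Localization
  writes $f$ as a sum over $\bM^\sS$. Apply \eqref{eq:rigidity} with
  $n = 1$ on $X_a$ and with $n = -1$ on $X_b$, and apply
  \eqref{eq:bracket} on the other components. We get
  \[ \frac{\Res f}{\kappa^{-1/2} - \kappa^{1/2}} = \Big(\sZ(X_a) - \sZ(X_b) + \sum_k \big[\sZ(Y_a^k), \sZ(Y_b^k)\big]\Big)(\cF). \]

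  It remains to show that $f$ is a Laurent polynomial in $z$. All
  virtual normal directions have $\sS$-weight $z^{\pm 1}$. So a pole
  of $f$ other than $0$ or $\infty$ lies at $w = 1$, for some weight
  $w = t^\mu z$. Now compute $f$ by \ref{V:loc} for the subtorus
  $\ker w \cong \sT$. Its fixed locus is proper, so the only
  denominators are $1 - w'$ with $w'$ non-trivial on $\ker w$. These
  do not vanish at $z = t^{-\mu}$, so there is no pole.
\end{proof}

\subsubsection{}

Call $b$ a {\it new label} for the class $(\beta,I)$ if $b \notin I$
and, for chains, $b$ is larger than every element of $I$. Put
$W = \Fr(E) - V_N$ for chains, and $W = \Fr_b(E)$ for double pairs.
Let $\pi_b$ be the map from class $(\beta, I \cup \{b\})$ to class
$(\beta,I)$ which discards $L_b$. For chains, this replaces $V_i$ by
$V_{b-1}$ for $b \le i \le N$.

\begin{lemma} \label{lem:label}
  Let $b$ be a new label for $(\beta,I)$.
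  \begin{enumerate}[label=(\roman*)]
  \item \label{it:push} For $\phi$ of class $(\beta,I)$, we have
    $\pi_{b*}[\phi,\partial_b] = [\rank W]_\kappa\,\phi$. In
    particular $[-,\partial_b]$ is injective in this class if
    $\rank W > 0$.
  \item \label{it:bundle} Let $I \ne \emptyset$, and let $Y$ be an
    admissible locus of class $(\beta,I)$ on which the framing maps
    are injective. Let $Y' \subset \pi_b^{-1}(Y)$ be the locus where
    they remain injective. Then $\sZ(Y') = [\sZ(Y),\partial_b]$. In
    particular this bracket vanishes if $\rank W = 0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{it:push} Let $x$ have class $(0,\{b\})$ and let $y$ have class
  $(\beta,I)$. From \S\ref{sec:framed}, $\bF(x,y) = \Hom(L_b,W)$ and
  $\bF(y,x) = 0$. So $\tilde\scE(x,y)$ has rank $-\rank W$. Since
  $\pi_b(x \oplus y) = y$, the operator $z^{\deg_x}$ acts trivially on
  $\Phi^*\pi_b^*\cF$. Then \eqref{eq:bracket} and \eqref{eq:rigidity}
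  give $\pi_{b*}[\partial_b,\phi] = -[\rank W]_\kappa\,\phi$.

  \ref{it:bundle} On $Y$ we regard $W$ as a vector bundle, namely
  $\Fr(E)/V_N$ in the case of chains. A point of
  $\fX = \pi_b^{-1}(Y)$ is a point of $Y$ together with a line $L_b$
  and a map $\bar\rho\colon L_b \to W$. The locus $Y'$ is given by
  $\bar\rho \ne 0$.

  Choose $a \in I$, and take $X_a = \emptyset$ and $X_b = Y'$. On the
  master space, $\ell$ is the graph of a map $u\colon L_b \to L_a$,
  and the only condition is $(\bar\rho,u) \ne 0$. So
  $\bM = \bP_Y(W \oplus L_a)$. This is admissible, because
  $\bM^{\ker w}$ is closed in a projective bundle over $Y^\sT$.
  Objects in $Y$ have only scalar automorphisms, so they are
  indecomposable. Hence $y_a \oplus y_b \in \fX$ exactly when
  $y_a \in Y$ and $y_b$ has class $(0,\{b\})$. Now apply
  Lemma~\ref{lem:master}.
\end{proof}

\section{Semistable invariants}
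\label{sec:sst}

\subsection{Two framings commute}

\subsubsection{}
\label{sec:two-master}

For $\beta \in R_\alpha$, consider double pairs of class
$(\beta,\{1,2\})$ with $\rho_1$ and $\rho_2$ injective. Let $\fX$ be
the locus where no $F \subsetneq E$ in $\cat C$ satisfies both
$L_1 \subset \Fr_1(F)$ and $L_2 \subset \Fr_2(F)$. Let
$X_i \subset \fX$ be the locus where $L_i$ alone generates $E$. These
loci define the master space in Assumption~\ref{assump:sst}.

It is the master space of \cite[\S 3.2]{KLT25}, where $\ell$ appears
as a third framing vertex $V_3$. Stability there says three things:
$E \in \cat C$; the maps $\rho_1$, $\rho_2$ and
$V_3 \to L_1 \oplus L_2$ are injective; and no sub-object containing
$V_3$ lies over some $F \subsetneq E$ in $\cat C$.

\subsubsection{}

\begin{proposition} \label{prop:commute}
  Let $p_i = \iota_i\sum_{\beta \in R_\alpha} \sZ(P_\beta^{\Fr_i}(\tau))$.
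  In the Lie algebra of double pairs,
  \[ [\partial_1,\partial_2] = 0 \qquad\text{and}\qquad [\partial_1 + p_1,\, \partial_2 + p_2] = 0. \]
\end{proposition}

\begin{proof}
  Between the classes $(0,\{1\})$ and $(0,\{2\})$ we have
  $\tilde\scE = 0$. So $[\partial_1,\partial_2]$ is the residue of a
  Laurent polynomial, which is zero.

  Let $y_i = (E_i,L_i)$. If $y_1 \oplus y_2 \in \fX$, then clearly
  each $L_i$ generates $E_i$. Conversely, suppose that each $L_i$
  generates $E_i$, and that $F \subset E_1 \oplus E_2$ lies in
  $\cat C$ and has $L_i \subset \Fr_i(F)$ for both $i$. Then
  $F \cap E_i \in \cat C$, and $L_i \subset \Fr_i(F \cap E_i)$ by
  exactness. So $F$ contains both $E_i$, and
  $y_1 \oplus y_2 \in \fX$.

  Lemma~\ref{lem:master} now says that $\sZ(X_2) - \sZ(X_1)$ is the
  $\beta$-component of $[p_1,p_2]$. By
  Lemma~\ref{lem:label}\ref{it:bundle}, it is also the
  $\beta$-component of $[p_2,\partial_1] - [p_1,\partial_2]$.
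\end{proof}

\subsection{Construction and framing independence}

\subsubsection{}
\label{sec:sst-proof}

\begin{proof}[Proof of Theorem~\ref{thm:sst}]
  Put $\sz_\alpha = 0$ if there are no semistable objects of class
  $\alpha$. Otherwise, the right hand side of \eqref{eq:pairs} is
  $[\sz_\alpha,\partial]$ plus terms involving only classes of smaller
  rank $r$. The map $[-,\partial]$ is injective by
  Lemma~\ref{lem:label}\ref{it:push}, whose proof does not use
  semistability. So the solution is unique.

  We construct $\sz_\alpha \in \fL(\fC_\alpha)$ by induction on
  $r(\alpha)$. Let
  $\sz' = \sum_{\beta \in R_\alpha \setminus \{\alpha\}} \sz_\beta$,
  and let $\Fr_1, \Fr_2 \in \Frs$ cover $\alpha$. By the inductive
  hypothesis,
  \[ \partial_i + p_i = e^{\ad\sz'}\partial_i + q_i \]
  for some $q_i$ of class $(\alpha,\{i\})$. Since $e^{\ad\sz'}$ is a
  Lie algebra automorphism, Proposition~\ref{prop:commute} reduces to
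  \[ [q_1,\partial_2] = [q_2,\partial_1]. \]
  Apply $\pi_{2*}$. It commutes with $[-,\partial_1]$, because the
  class $\tilde\scE$ in that bracket does not involve $L_2$. By
  Lemma~\ref{lem:label}\ref{it:push},
  \[ [\fr_2(\alpha)]_\kappa\, q_1 = [\pi_{2*}q_2, \partial_1]. \]
  Fix $\Fr_2$ and define
  $\sz_\alpha = \pi_{2*}q_2/[\fr_2(\alpha)]_\kappa$. Then
  $q_1 = [\sz_\alpha,\partial_1]$ for every choice of $\Fr_1$, which
  is \eqref{eq:pairs}. Pushing forward to $\fM_\alpha$ gives (i) and
  (iv). The pair spaces and the range of summation in \eqref{eq:pairs}
  depend only on which objects are semistable, so uniqueness gives
  (iii).

  In the situation of (ii), we have $R_\alpha = \{\alpha\}$, and
  $\pi\colon P_\alpha^{\Fr}(\tau) \to \fM_\alpha^\sst(\tau)$ is an
  \'etale-locally trivial $\bP^d$-bundle with $d + 1 = \fr(\alpha)$.
  By \eqref{eq:pairs} and Lemma~\ref{lem:label}\ref{it:push},
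  \[ \pi_*\sZ(P_\alpha^{\Fr}(\tau)) = [d+1]_\kappa\,\Pi^\pl_*\sz_\alpha. \]
  By \ref{V:smooth} and $R\pi_*\Omega_\pi^j = \cO[-j]$, the left hand
  side is $\sZ(\fM_\alpha^\sst(\tau))$ multiplied by
  $(-1)^d\kappa^{-d/2}(1 + \kappa + \cdots + \kappa^d) = [d+1]_\kappa$.
\end{proof}

\section{Wall-crossing}

\subsection{Setup}

\subsubsection{}
\label{sec:weights}

In this section Assumption~\ref{assump:wc} holds. The refinement
hypothesis is not used until \S\ref{sec:wcf-proof}. We keep the
assumption $\fM_\alpha^\sst(\tau) \ne \emptyset$, since otherwise both
sides of \eqref{eq:wcf} vanish.

Fix $\Fr \in \Frs$ covering $\alpha$, and work with chains of length
$N = \fr(\alpha)$. Choose positive real numbers $m_1,\ldots,m_N$, and
rescale $\lambda$, so that:
\begin{enumerate}[label=(W\arabic*)]
\item \label{W:decay} $m_a > r(\alpha)\sum_{b>a} m_b$ for every $a$;
\item \label{W:lambda} $|\lambda(\beta)| > r(\alpha)\sum_a m_a$
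  whenever $\beta \in R_\alpha$ and $\lambda(\beta) \ne 0$;
\item \label{W:generic} $1, m_1, \ldots, m_N$ are linearly independent
  over the countable field $\bK = \bQ(\lambda(R_\alpha))$.
\end{enumerate}

\subsubsection{}
\label{sec:flags}

A {\it flag} is a chain of class $(\beta,I)$, with
$\beta \in R_\alpha$, whose map $\rho$ is injective. The flag and its
class are {\it full} if $|I| = \fr(\beta)$. A sub-object
$0 \ne F \subsetneq E$ in $\cat C$ induces flags on $F$ and $E/F$,
whose label sets partition $I$. If the flag on $E$ is full, then so
are these. For $s \in [0,1]$, define the slope
\[ \nu_s(\beta,I) = \frac{s\lambda(\beta) + m(I)}{r(\beta)}, \qquad m(I) = \sum_{a \in I} m_a. \]
A flag is {\it $\nu_s$-semistable} if $\nu_s(F) \le \nu_s(E)$ for all
such $F$, and {\it $\nu_s$-stable} if these inequalities are strict.
The {\it flag space} of class $(\beta,I)$, for $I \ne \emptyset$, is
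the locus of semistable flags. When they are all stable, we write
$\sF^s_{\beta,I}$ for its invariant.

Put $\mu_i = m_i - m_{i+1} > 0$, with $m_{N+1} = 0$. Then
$m(I) = \sum_i \mu_i \dim V_i$. So $\nu_s$ is an ordinary slope
function, a ratio of additive functions, on diagrams
$V_1 \to \cdots \to V_N \to \Fr(E)$ over the abelian category
$\cat C$. It therefore has the two usual properties. A direct sum is
semistable exactly when its summands are semistable of equal slope. If
$E$ is semistable and $\nu_s(F) = \nu_s(E)$, then $F$ and $E/F$ are
semistable.

These flag spaces are the $\tau_0^s$-semistable loci of
\cite[Definition 4.1.5]{KLT25}. The second entry of $\tau_0^s$ is
$\nu_s$. Its first entry forces the maps to be injective and $E$ to
lie in $\cat C$, and by Lemma~\ref{lem:abelian} it leaves only
sub-objects in $\cat C$ to be tested. A generic choice of the
parameters in \cite[\S 4.1.2]{KLT25} satisfies
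\ref{W:decay}--\ref{W:generic}.

\subsubsection{}
\label{sec:algebra}

Take the Lie algebra of chains of non-zero class, and form its
universal enveloping algebra over $\bQ$. Let $\cU$ be the quotient in
which we keep only the components of class $(\beta,I)$, for
$\beta \in R_\alpha \cup \{0\}$ and $I \subset \{1,\ldots,N\}$. The
discarded components form an ideal. In the classes which we keep, the
Lie algebra embeds in $\cU$ by the Poincar\'e--Birkhoff--Witt theorem.

Two rules hold in $\cU$. First, a product vanishes if some label
occurs in it twice. Second, elements with no constant term are
nilpotent, so $\exp$ and $\log$ are finite sums.

\subsubsection{}
\label{sec:triangular}

The algebra $\cU$ is graded by $\lambda(\beta)$. A {\it triangular
factorization} is a product $u_+u_0u_-$ of elements with constant term
$1$, in which $u_+ - 1$, $u_0 - 1$ and $u_- - 1$ have only positive,
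zero and negative $\lambda$-degrees respectively.

Such factorizations are unique. Indeed, if $u_+u_0u_- = v_+v_0v_-$,
then $v_+^{-1}u_+ = v_0v_-(u_0u_-)^{-1}$ has no component of positive
degree, so it equals $1$. Taking degree zero parts then gives
$u_0 = v_0$.

Now write $\sz_\beta = \sz_\beta(\tau)$, and put
\[ \sz = \sum_{\beta \in R_\alpha} \sz_\beta, \qquad g = e^{\sz}. \]
There is a triangular factorization
\begin{equation} \label{eq:factorization}
  g = e^{\sy_+}\,e^{\sy}\,e^{\sy_-}
\end{equation}
with $\sy_+$, $\sy$ and $\sy_-$ in the Lie algebra generated by the
$\sz_\beta$. To find it, expand the logarithm of the right hand side
by the Baker--Campbell--Hausdorff formula, and solve for the
components by induction on $r(\beta)$. We will show that both sides of
\eqref{eq:wcf} equal $\sy_\alpha$.

\subsection{From pairs to flags}

\subsubsection{}

Let $p = \sum_{\beta \in R_\alpha} p_\beta$, where $p_\beta$ has class
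$(\beta,\{1\})$ in the Lie algebra of pairs. For
$I = \{a_1 < \cdots < a_k\}$, put
\[ p_{\beta,I} = \big[\cdots[\iota_{a_1}p_\beta, \partial_{a_2}], \ldots, \partial_{a_k}\big]. \]
Define two elements of $\cU$, with $a$ increasing from left to right:
\[ \Gamma(p) = \prod_{a=1}^N \Big(1 + \sum_{\beta}\sum_{\min I = a} p_{\beta,I}\Big), \qquad D = \prod_{a=1}^N (1 + \partial_a). \]

\begin{lemma}[Commutator identity] \label{lem:commutator}
  Let $y = \sum_{\beta \in R_\alpha} y_\beta$ with
  $y_\beta \in \fL(\fC_\beta)$, and write
  $e^{\ad y}\partial = \partial + p$. Then
  \[ D^{-1}e^{y}De^{-y} = \Gamma(p). \]
\end{lemma}

\begin{proof}
  Because labels cannot repeat,
  $(1+\partial_b)^{-1}u(1+\partial_b) = u + [u,\partial_b]$ for all
  $u \in \cU$. So the $a$-th factor of $\Gamma(p)$ is
  $D_{>a}^{-1}(1 + \iota_ap)D_{>a}$, where
  $D_{>a} = \prod_{b>a}(1+\partial_b)$. For the same reason,
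  \[ e^yDe^{-y} = \prod_a (1 + \partial_a + \iota_ap) = \prod_a (1+\partial_a)(1+\iota_ap). \]
  Move all the factors $1 + \partial_b$ to the left. This conjugates
  $1 + \iota_ap$ by $D_{>a}$, and gives $D\,\Gamma(p)$.
\end{proof}

\subsubsection{}

Let $s \in \{0,1\}$, and let $\beta \in R_\alpha$ satisfy
$s\lambda(\beta) = 0$. Let $P^s_\beta$ parameterize objects
$E \in \cat C$ of class $\beta$ with a line $V \subset \Fr(E)$ such
that, for all $0 \ne F \subsetneq E$ in $\cat C$,
\begin{equation} \label{eq:Ps}
  s\lambda(F) \le 0, \quad \text{with strict inequality if } V \subset \Fr(F).
\end{equation}
In particular $P^0_\beta = P_\beta^{\Fr}(\tau)$.

\begin{lemma} \label{lem:ends}
  For such $s$ and $\beta$, every $\nu_s$-semistable flag of class
  $(\beta,I)$, with $I \ne \emptyset$, is stable, and $P^s_\beta$ is
  admissible. If $\sP^s = \sum_{s\lambda(\beta) = 0} \sZ(P^s_\beta)$,
  then
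  \[ \sF^s_{\beta,I} = (\sP^s)_{\beta,I}. \]
  In particular $(\sP^s)_{\beta,I} = 0$ when $|I| > \fr(\beta)$.
\end{lemma}

\begin{proof}
  Let $a = \min I$ and $\varepsilon = \sum_{b>a} m_b$. Take
  $0 \ne F \subsetneq E$ in $\cat C$, with label set $J$. If
  $s\lambda(F) \ne 0$, then $\nu_s(F) - \nu_s(E)$ has the sign of
  $\lambda(F)$, by \ref{W:lambda}. If $s\lambda(F) = 0$, then
  \ref{W:decay} gives
  \begin{align*}
    r(E)\,m(J) &\ge (r(F)+1)\,m_a > r(F)(m_a + \varepsilon) \ge r(F)\,m(I) && \text{if } a \in J, \\
    r(E)\,m(J) &\le r(\alpha)\,\varepsilon < m_a \le r(F)\,m(I) && \text{if } a \notin J.
  \end{align*}
  Also $a \in J$ if and only if $V_a \subset \Fr(F)$. So semistability
  and stability are both equivalent to $(E,V_a) \in P^s_\beta$.

  For $I = \{a\}$, this identifies $P^s_\beta$ with a flag space, so
  it is admissible. In general the later steps of the flag are
  unconstrained. Adding them one at a time with
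  Lemma~\ref{lem:label}\ref{it:bundle} gives the formula.
\end{proof}

\subsection{Crossing the simple walls}

\subsubsection{}

Call $s \in [0,1]$ a {\it wall} if two full classes $(\gamma,I)$ and
$(\delta,J)$ with $I \cap J = \emptyset$ have the same slope $\nu_s$.
This condition reads
\[ s\Big(\frac{\lambda(\gamma)}{r(\gamma)} - \frac{\lambda(\delta)}{r(\delta)}\Big) = \frac{m(J)}{r(\delta)} - \frac{m(I)}{r(\gamma)}. \]
By \ref{W:generic}, the right hand side does not lie in $\bK$. So
there are finitely many walls, $0$ and $1$ are not walls, and the two
slopes change order at $s$.

If $s$ is not a wall, then semistable full flags are stable. Define
\[ \Gamma^s = \prod_{(\beta,I)\text{ full}} \big(1 + \sF^s_{\beta,I}\big) \in \cU, \]
in order of decreasing $\nu_s$. Factors of equal slope share a label,
so they commute and their order does not matter.

\subsubsection{}
\label{sec:wall-master}

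\begin{proposition} \label{prop:product}
  $\Gamma^0 = \Gamma^1$.
\end{proposition}

\begin{proof}
  Between consecutive walls the flag spaces are constant, and so is
  the order of any two factors with disjoint labels. So it is enough
  to compare values $s_- < s < s_+$ close to a wall $s$. Group the
  full classes into {\it blocks} by the value of $\nu_s$. At $s_-$ and
  at $s_+$, the factors of each block are consecutive, and the blocks
  come in the same order. We show that the product over the block of
  slope $c$ does not change.

  Suppose that no two classes in the block have disjoint labels. Then
  their factors commute. Their $\nu_s$-semistable flags are all
  stable, so the factors are the same at $s_-$ and $s_+$.

  Suppose instead that two classes in the block have disjoint label
  sets $I$ and $J$. To a class $(\beta,K)$ attach the vector
  $(r(\beta),\lambda(\beta),\mathbf 1_K) \in \bK^{2+N}$. The vectors
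  of the block lie in the kernel of the $\bK$-linear map
  \[ \bK^{2+N} \to \bR, \qquad (r,l,d_1,\ldots,d_N) \mapsto -cr + sl + \textstyle\sum_a m_ad_a. \]
  By \ref{W:generic} this kernel has dimension at most $2$, so the two
  given vectors span it. Therefore every label set in the block is
  $I$, $J$ or $I \sqcup J$, and classes with the same label set have
  the same $r$ and $\lambda$. Name the sets so that the classes with
  labels $I$ have the larger slope at $s_-$. They then have the
  smaller slope at $s_+$.

  The sets $I$ and $J$ cannot be split within the block. So in the
  classes with these labels, $\nu_s$-semistable flags are stable, and
  the flag spaces are the same at $s_-$, $s$ and $s_+$. Let $A$ and
  $B$ be the sums of their invariants, for $I$ and for $J$
  respectively. Let $C_\pm$ be the sum of the invariants at $s_\pm$
  for the classes of the block with labels $I \sqcup J$.

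  Take one such class $(\beta, I \sqcup J)$, and put $a = \min I$ and
  $b = \min J$. Let $\fX$ be its $\nu_s$-semistable locus. Let
  $X_a \subset \fX$ consist of the flags with no sub-flag of slope $c$
  and labels $I$, and define $X_b$ in the same way using $J$. Then
  $X_a$ is the flag space at $s_-$, and $X_b$ is the flag space at
  $s_+$. These loci define the master space in
  Assumption~\ref{assump:wc}. A sum $y_a \oplus y_b$ of this class
  lies in $\fX$ exactly when $y_a$ and $y_b$ are semistable flags of
  slope $c$, with labels $I$ and $J$. Lemma~\ref{lem:master}, summed
  over $\beta$, gives
  \[ C_+ - C_- = [A,B]. \]
  The products over the block at $s_-$ and at $s_+$ are
  \[ 1 + A + B + C_- + AB \qquad\text{and}\qquad 1 + A + B + C_+ + BA, \]
  and these are equal.
\end{proof}

\subsubsection{}

\begin{remark}
  This is the master space of \cite[\S 4.5.3]{KLT25}. There one adds a
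  one-dimensional quotient $\hat V_0$ of $L_a \oplus L_b$, with a
  small negative weight. Our $\ell$ is the kernel of the quotient map.
  A sub-flag of slope $c$ destabilizes exactly when it maps to zero in
  $\hat V_0$, which is the condition in Definition~\ref{def:master}.
\end{remark}

\subsection{Putting everything together}
\label{sec:together}

\subsubsection{}

\begin{theorem} \label{thm:middle}
  The middle factor of \eqref{eq:factorization} satisfies
  $e^{\ad\sy}\partial = \partial + \sP^1$.
\end{theorem}

\begin{proof}
  Grade $\cU$ by the {\it defect} $\fr(\beta) - |I|$. Let
  $\cU_{\ge 0}$ be the subalgebra spanned by the components of defect
  $\ge 0$. On this subalgebra, the projection $u \mapsto u^\full$ to
  defect zero is a ring homomorphism. It kills the $\sz_\beta$, which
  have positive defect.

  By Lemma~\ref{lem:ends}, $\Gamma(\sP^0)$ and $\Gamma(\sP^1)$ lie in
  $\cU_{\ge 0}$. Among classes with $s\lambda(\beta) = 0$, a smaller
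  value of $\min I$ means a larger slope $\nu_s$, by \ref{W:decay}. At
  $s = 1$, the classes with $\lambda > 0$ come before these, and the
  classes with $\lambda < 0$ come after them, by \ref{W:lambda}. So
  Lemma~\ref{lem:ends} gives
  \begin{equation} \label{eq:ends}
    \Gamma^0 = \Gamma(\sP^0)^\full, \qquad \Gamma^1 = \Gamma_+ \cdot \Gamma(\sP^1)^\full \cdot \Gamma_-,
  \end{equation}
  where the second expression is a triangular factorization.

  Theorem~\ref{thm:sst} says that
  $e^{\ad\sz}\partial = \partial + \sP^0$. By the commutator identity,
  \[ D^{-1}gD = \Gamma(\sP^0)\,g \in \cU_{\ge 0}. \]
  Taking the logarithm, and then its $\beta$-component, shows that
  $D^{-1}\sz_\beta D \in \cU_{\ge 0}$ for every $\beta$. Therefore
  \[ \Fl(u) = (D^{-1}uD)^\full \]
  is a ring homomorphism on the subalgebra generated by the
  $\sz_\beta$. It preserves the class $\beta$, and hence it preserves
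  triangular factorizations. By \eqref{eq:ends} and
  Proposition~\ref{prop:product}, $\Fl(g) = \Gamma^0 = \Gamma^1$.
  Comparing middle factors gives
  \[ \Fl(e^{\sy}) = \Gamma(\sP^1)^\full. \]

  Now write $e^{\ad\sy}\partial = \partial + p$. By the commutator
  identity again, $\Gamma(p) = (D^{-1}e^{\sy}D)e^{-\sy}$ lies in
  $\cU_{\ge 0}$, and
  \[ \Gamma(p)^\full = \Fl(e^{\sy}) = \Gamma(\sP^1)^\full. \]
  This forces $p = \sP^1$, by induction on $r(\beta)$. Indeed, for
  $I = \{1,\ldots,\fr(\beta)\}$, the $(\beta,I)$-component of
  $\Gamma(p)$ is $p_{\beta,I}$ plus an expression in the $p_\gamma$
  with $r(\gamma) < r(\beta)$. And $p_{\beta,I}$ determines $p_\beta$,
  by Lemma~\ref{lem:label}\ref{it:push}.
\end{proof}

\subsubsection{}

\begin{lemma} \label{lem:coefficients}
  The right hand side of \eqref{eq:wcf} equals $\sy_\alpha$.
\end{lemma}

\begin{proof}
  Write $g = 1 + \sum_\beta g_\beta$. Let
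  $u = \sum (-1)^m g_{\beta_1}\cdots g_{\beta_m}$, summed over
  $m \ge 0$ and over the sequences with
  $\lambda(\beta_1 + \cdots + \beta_i) > 0$ for $1 \le i \le m$. In
  $ug = u + u(g-1)$ the terms of positive $\lambda$-degree cancel. So
  $ue^{\sy_+} = ug\,e^{-\sy_-}e^{-\sy}$ has no component of positive
  degree, and it equals $1$. Hence $e^{\sy}$ is the degree zero part
  of $ug$. For $\gamma \in R_\alpha$ with $\lambda(\gamma) = 0$, this
  says
  \begin{equation} \label{eq:reineke}
    (e^{\sy})_\gamma = \sum_{\substack{\gamma = \beta_1 + \cdots + \beta_m \\ \lambda(\beta_1 + \cdots + \beta_i) > 0 \text{ for } i < m}} (-1)^{m-1} g_{\beta_1}\cdots g_{\beta_m}.
  \end{equation}

  We translate from $\lambda$ to $\mathring\tau$, using
  Assumption~\ref{assump:wc}\ref{it:lambda}. Put
  $\mathring\theta = \mathring\tau(\alpha)$, and note that a sum of
  classes of slope $\mathring\theta$ has slope $\mathring\theta$. All
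  classes below lie in $R_\alpha$.
  \begin{enumerate}[label=(\alph*)]
  \item Let $\alpha = \gamma_1 + \cdots + \gamma_l$. Then all
    $\mathring\tau(\gamma_j) = \mathring\theta$ if and only if all
    $\lambda(\gamma_j) = 0$. Indeed, for $l > 1$ both conditions say
    that $\mathring\tau(\gamma_j) = \mathring\tau(\alpha - \gamma_j)$
    for all $j$.
  \item Let $\gamma = \gamma' + \gamma''$ with $\lambda(\gamma) = 0$.
    Then $\mathring\tau(\gamma') > \mathring\tau(\gamma'')$ if and
    only if $\lambda(\gamma') > 0$. Indeed, if $\lambda(\gamma') = 0$
    then both slopes are $\mathring\theta$. If $\lambda(\gamma') > 0$
    then
    $\mathring\tau(\gamma') \ge \mathring\theta \ge \mathring\tau(\gamma'')$.
    Equality throughout would give
    $\alpha - \gamma' = \gamma'' + (\alpha - \gamma)$ the slope
    $\mathring\theta$ as well, forcing $\lambda(\gamma') = 0$. The
    case $\lambda(\gamma') < 0$ is symmetric.
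  \end{enumerate}

  In Definition~\ref{def:U}, take $\tau' = \mathring\tau$. Substitute
  $\epsilon_\beta = \sz_\beta$ for $\beta \in R_\alpha$, and
  $\epsilon_\beta = 0$ otherwise. Then $\epsilon'_\alpha$ becomes the
  right hand side of \eqref{eq:wcf}, and $\delta_\beta = g_\beta$. By
  (b) and \eqref{eq:reineke}, $\delta'_\gamma = (e^{\sy})_\gamma$
  whenever $\lambda(\gamma) = 0$. By (a),
  $\epsilon'_\alpha = (\log e^{\sy})_\alpha = \sy_\alpha$.
\end{proof}

\subsubsection{}
\label{sec:wcf-proof}

\begin{proof}[Proof of Theorem~\ref{thm:wcf}]
  Call $E \in \cat C$ {\it balanced} if $\lambda(E) = 0$ and
  $\lambda(F) \le 0$ for all $F \subset E$ in $\cat C$. By
  Lemma~\ref{lem:abelian}, the refinement hypothesis says that an
  object of class $\alpha$ is $\mathring\tau$-semistable if and only
  if it is balanced.

  A direct sum is balanced exactly when its summands are. It is
  $\mathring\tau$-semistable exactly when its summands are
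  $\mathring\tau$-semistable of equal slope. So, by adding a fixed
  complementary summand, the two notions also agree in every class
  $\beta \in \mathring R_\alpha$. For balanced $E$, the object
  $F \oplus E/F$ is balanced exactly when $F \in \cat C$ and
  $\lambda(F) = 0$. Comparing \S\ref{sec:pairs} with \eqref{eq:Ps}, we
  get
  \[ P^1_\beta = P_\beta^{\Fr}(\mathring\tau) \qquad \text{for } \beta \in \mathring R_\alpha. \]

  Next, $\sy_\beta = 0$ unless $\beta$ is the class of a balanced
  object. This follows from Theorem~\ref{thm:middle} by induction on
  $r(\beta)$, since $[-,\partial]$ is injective and direct sums of
  balanced objects are balanced. So for $\beta \in \mathring R_\alpha$,
  the $\beta$-component of Theorem~\ref{thm:middle} is exactly the
  equation \eqref{eq:pairs} for $\mathring\tau$, with the components
  of $\sy$ in place of the invariants. These equations have at most
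  one solution, as in \S\ref{sec:sst-proof}. Hence
  $\sz_\alpha(\mathring\tau) = \sy_\alpha$, and
  Lemma~\ref{lem:coefficients} gives \eqref{eq:wcf}.
\end{proof}

\subsubsection{}

Finally we compare with Joyce's hypothesis, recalled in
\cite[Definition 1.3.7]{KLT25}. If $\tau$ {\it dominates
$\mathring\tau$ at $\alpha$}, then in particular the following holds.
Whenever $\alpha = \alpha_1 + \cdots + \alpha_n$, with
$U(\alpha_1,\ldots,\alpha_n;\mathring\tau,\tau) \ne 0$ and all
$\fM_{\alpha_i}^\sst(\mathring\tau) \ne \emptyset$, we have
$\tau(\alpha_i) = \tau(\alpha)$ and
$\fM_{\alpha_i}^\sst(\mathring\tau) \subset \fM_{\alpha_i}^\sst(\tau)$
for all $i$.

\begin{lemma} \label{lem:dominance}
  If $\tau$ dominates $\mathring\tau$ at $\alpha$, and
  $\mathring\tau$-HN filtrations exist, then $\mathring\tau$ refines
  $\tau$ at $\alpha$.
\end{lemma}

\begin{proof}
  The case $n = 1$ gives (1)$\Rightarrow$(2) in
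  Definition~\ref{def:refines}. Conversely, let $E$ satisfy (2).
  Suppose that its $\mathring\tau$-HN filtration $(E_i)$ has factors
  of classes $\alpha_1,\ldots,\alpha_n$, with $n > 1$. For
  $0 < i < n$ we have $\mathring\tau(E_i) > \mathring\tau(E/E_i)$, so
  (2) forces $\tau(E_i) < \tau(E/E_i)$. The slopes
  $\mathring\tau(\alpha_i)$ are strictly decreasing. So in
  Definition~\ref{def:U} only the term with $m = n$ and $l = 1$
  contributes, and
  \[ U(\alpha_1,\ldots,\alpha_n;\mathring\tau,\tau) = S(\alpha_1,\ldots,\alpha_n;\mathring\tau,\tau) = 1. \]
  Dominance now makes all the $\tau(\alpha_i)$ equal, which
  contradicts $\tau(E_1) < \tau(E/E_1)$.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{References}

\begin{small}
\begin{thebibliography}{BKLT26}

\bibitem[Arb21]{Arb21} N.~Arbesfeld, \emph{K-theoretic
Donaldson--Thomas theory and the Hilbert scheme of points on a
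surface}, Algebr. Geom. 8 (2021).

\bibitem[BKLT26]{BKLT26} A.~Bojko, N.~Kuhn, H.~Liu and F.~Thimm,
\emph{Wall-crossing for equivariant DT4 invariants}, arXiv:2608.23515.

\bibitem[Joy08]{Joy08} D.~Joyce, \emph{Configurations in abelian
categories. IV. Invariants and changing stability conditions}, Adv.
Math. 217 (2008).

\bibitem[Joy21]{Joy21} D.~Joyce, \emph{Enumerative invariants and
wall-crossing formulae in abelian categories}, arXiv:2111.04694.

\bibitem[Kin94]{Kin94} A.~King, \emph{Moduli of representations of
finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).

\bibitem[KLT23]{KLT23} N.~Kuhn, H.~Liu and F.~Thimm, \emph{The 3-fold
K-theoretic DT/PT vertex correspondence holds}, arXiv:2311.15697.

\bibitem[KLT25]{KLT25} N.~Kuhn, H.~Liu and F.~Thimm,
\emph{Wall-crossing for invariants of equivariant 3CY categories},
arXiv:2512.23012.

\bibitem[KM25]{KM25} I.~Karpov and M.~Moreira, \emph{Generalized
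K-theoretic invariants and wall-crossing via non-abelian
localization}, arXiv:2512.22360.

\bibitem[KS08]{KS08} M.~Kontsevich and Y.~Soibelman, \emph{Stability
structures, motivic Donaldson--Thomas invariants and cluster
transformations}, arXiv:0811.2435.

\bibitem[KS13]{KS13} M.~Kontsevich and Y.~Soibelman,
\emph{Wall-crossing structures in Donaldson--Thomas invariants,
integrable systems and mirror symmetry}, arXiv:1303.3253.

\bibitem[Liu22]{Liu22} H.~Liu, \emph{Equivariant K-theoretic
enumerative invariants and wall-crossing formulae in abelian
categories}, arXiv:2207.13546.

\bibitem[Liu23]{Liu23} H.~Liu, \emph{Semistable refined Vafa--Witten
invariants}, preprint (2023).

\bibitem[Moc09]{Moc09} T.~Mochizuki, \emph{Donaldson type invariants
for algebraic surfaces}, Lecture Notes in Math. 1972, Springer, 2009.

\bibitem[Rei03]{Rei03} M.~Reineke, \emph{The Harder--Narasimhan system
in quantum groups and cohomology of quiver moduli}, Invent. Math. 152
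(2003).

\bibitem[Tha96]{Tha96} M.~Thaddeus, \emph{Geometric invariant theory
and flips}, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}
\end{small}

\end{document}
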